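\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SHD}{\textsc{Second Hamiltonian Decomposition}}
\newcommand{\STP}{\textsc{Second Tree Pair}}

\title{Computational Complexity of Finding\\ a Second Hamiltonian Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomason proved that if the edges of a 4-regular graph split into two Hamiltonian cycles, then they do so in a second way. Finding the second decomposition is one of the problems that Papadimitriou placed in PPA when he introduced that class in 1994. Its companion \textsc{Smith}, which asks for a second Hamiltonian cycle in a graph with odd degrees, was recently proved PPA-complete. We show that the decomposition problem lies in PPAD, so it is not PPA-complete unless $\mathrm{PPA}=\mathrm{PPAD}$. The proof works in the more general setting of a parity theorem of Berman, where a graph is split into two spanning trees with prescribed degrees. Each split has a sign, given by a determinant, and a reversible sequence of edge exchanges matches positive splits with negative ones. In this setting we determine the complexity exactly: finding a second split is PPAD-complete, even in simple graphs of maximum degree nine. As applications, half the number of Hamiltonian decompositions of a 4-regular graph is a \#P function, and finding a second 1-factorization of a regular graph of degree at least four is in PPAD.
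\end{abstract}

\section{Introduction}

Several theorems of graph theory produce a second object from a first by showing that the number of objects is even. Two of the best known appear in a paper of Thomason~\cite{Tho78}. If every vertex of a graph has odd degree, then every edge lies on an even number of Hamiltonian cycles. If a graph is 4-regular and has at least three vertices, then its edges split into two Hamiltonian cycles in an even number of ways. Neither proof is known to give a polynomial-time algorithm.

Papadimitriou~\cite{Pap94} introduced the class PPA to describe such existence proofs, together with the subclass PPAD for those in which the parity argument has a direction. He placed the search problems for both of Thomason's theorems in PPA and left their completeness open. For the first problem, \textsc{Smith}, the question was settled in 2026: Aisenberg~\cite{Ais26} and Liu~\cite{Liu26} proved it PPA-complete. For the second, we know of no bound better than membership in PPA. Exact algorithms for it have been studied in connection with adjacency on the traveling salesman polytope~\cite{KN20,NK22}.

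In this paper we show that the second problem behaves differently from the first. Its parity argument can be given a direction, and so the problem belongs to PPAD.

\subsection{Tree pair model}

Graphs are finite and have no loops. Parallel edges are allowed and are regarded as distinct. A \emph{Hamiltonian decomposition} of a 4-regular graph is an unordered pair of Hamiltonian cycles that partition its edges.

\begin{definition}
\SHD{} is the following problem. Given a 4-regular graph on at least three vertices and a Hamiltonian decomposition of it, find a different one.
\end{definition}

Deleting one edge from each cycle leaves two spanning trees, and the degrees of these trees record the fact that they are paths. It helps to allow other degrees too. A \emph{tree pair} of a graph $G=(V,E)$ is an ordered pair $(R,B)$ of spanning trees that partition $E$. We call their edges \emph{red} and \emph{blue}, and write $d_R\in\mathbb Z^V$ for the vector of red degrees. The red degrees determine the blue degrees.

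\begin{definition}
\STP{} is the following problem. Given a graph on at least two vertices and a tree pair $(R,B)$, find a tree pair $(R',B')\ne(R,B)$ with $d_{R'}=d_R$.
\end{definition}

A solution always exists. Berman~\cite{Ber86} extended Thomason's results to connected factors, and one case of his theorem says that the number of tree pairs with given degrees is even. We will not need to assume this.

A \emph{reduction} between search problems maps instances forward and solutions back, both in polynomial time. PPAD consists of the problems that reduce to \textsc{End-of-Line}~\cite{Pap94}. In that problem, circuits for the successor and the predecessor describe a directed graph with in-degree and out-degree at most one. One source is given, and the task is to find a sink or another source. PPA is the analogous class for undirected graphs. It contains PPAD, and the containment is strict relative to an oracle~\cite{BCEIP98}.

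\subsection{Our results}

\begin{theorem}\label{thm:main}
\SHD{} is in PPAD. In particular, it is not PPA-complete unless $\mathrm{PPA}=\mathrm{PPAD}$.
\end{theorem}

\begin{theorem}\label{thm:complete}
\STP{} is PPAD-complete, even for simple graphs of maximum degree at most nine.
\end{theorem}

In Section~\ref{sec:basics}, we define the sign of a tree pair and two exchange moves, each of which undoes itself. In Section~\ref{sec:member}, we show that both moves reverse the sign, and we assemble them into an instance of \textsc{End-of-Line}. This also shows that the signs of the tree pairs with given degrees sum to zero. In Section~\ref{sec:ham}, we deduce Theorem~\ref{thm:main}, in a stronger form that preserves part of the given decomposition. In Section~\ref{sec:hard}, we prove the hardness half of Theorem~\ref{thm:complete}. Section~\ref{sec:apps} gives applications to counting, 1-factorizations and connected factors.

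Our hardness proof uses trees with many leaves, so it does not apply to two paths. We do not determine whether \SHD{} is itself PPAD-hard.

The exchange moves follow Thomason's lollipop method~\cite{Tho78} and the exchange graphs that Cameron and Edmonds~\cite{CE99} use to prove parity theorems of this kind. Directing a pivoting path by the sign of a determinant goes back to Shapley's index for the Lemke--Howson algorithm~\cite{Sha74}; see V\'egh and von Stengel~\cite{VvS15} for a general treatment. Signs of a different kind let Bj\"orklund, Kaski and Nederlof~\cite{BKN24} find a second Hamiltonian cycle quickly in bipartite Pfaffian graphs of minimum degree three. Our sign requires no assumption on the graph. The hardness proof starts from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM24}.

\section{Tree Pair Basics}\label{sec:basics}

Fix a graph $G=(V,E)$ with $N\ge2$ vertices and $2N-2$ edges. Any graph with a tree pair has this number of edges. Write $\one_w\in\mathbb Z^V$ for the unit vector of a vertex $w$.

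\subsection{Signs}

Choose a root vertex $\rho$, an order on the edges, and a reference direction for each edge. If $e$ is directed from $x$ to $y$, let $a_e\in\mathbb Z^{N-1}$ be $\one_y-\one_x$ with the coordinate of $\rho$ deleted. We use two standard facts:
\begin{itemize}
\item The vectors of the edges of a cycle sum to zero, once each is multiplied by $+1$ or $-1$ according to whether the cycle follows its reference direction.
\item The vectors of the edges of a spanning tree form a matrix of determinant $\pm1$.
\end{itemize}

For a tree pair $(R,B)$, let $M(R,B)$ be the square matrix of order $2N-2$ with one column per edge, in the chosen order. The column of $e$ is $(a_e;0)$ if $e$ is red and $(0;a_e)$ if $e$ is blue. Define
\[
\sgn(R,B)=\det M(R,B).
\]
After a permutation of its columns, this matrix is block diagonal with one block for each tree. Hence the sign is $\pm1$. It is computable in polynomial time.

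\subsection{Pivots}

Choose distinct vertices $u,v$. Form $G^+$ by adding a new edge $e^*$ with reference direction from $u$ to $v$, placed last in the edge order.

A \emph{state} consists of an edge $f$ of $G^+$, called the \emph{marker}, a direction $x\to y$ for $f$, and a tree pair $(R,B)$ of $G^+-f$. The direction need not be the reference direction. We call $x$ the \emph{tail} and $y$ the \emph{head}. There are two moves on states.

\begin{description}
\item[Red pivot.] The graph $R+f$ has a unique cycle, and this cycle has exactly one edge $f'\neq f$ at the head $y$. Color $f$ red, and make $f'$ the marker, directed toward $y$.
\item[Blue pivot.] The graph $B+f$ has a unique cycle, and this cycle has exactly one edge $f'\ne f$ at the tail $x$. Color $f$ blue, and make $f'$ the marker, directed away from $x$.
\end{description}

The cycle may consist of two parallel edges. In either move, one edge of a cycle is exchanged for another, so the result is again a state.

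\begin{lemma}\label{lem:involution}
Each pivot is an involution on states, has no fixed point, and preserves the vector $d_R+\one_{\mathrm{tail}}$.
\end{lemma}

\begin{proof}
A red pivot changes the marker, but it changes neither the head nor the graph formed by the red edges and the marker. A second red pivot therefore finds the same cycle and the same two edges at $y$, and restores the original state. The argument for a blue pivot is symmetric.

A blue pivot changes neither $R$ nor the tail. For a red pivot, let $z$ be the end of $f'$ other than $y$. The vector $d_R$ changes by
\[
(\one_x+\one_y)-(\one_z+\one_y)=\one_x-\one_z,
\]
while the tail moves from $x$ to $z$. The two changes cancel.
\end{proof}

\section{Finding a second tree pair is in PPAD}\label{sec:member}

\begin{theorem}\label{thm:member}
Let $G$ have at least two vertices, and let $d\in\mathbb Z^V$. Among the tree pairs of $G$ with red degrees $d$, equally many have each sign. Moreover, \STP{} is in PPAD.
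\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Extend the sign to states, so that each pivot reverses it (Lemma~\ref{lem:sign}).
\item Restrict and modify the pivots, so that the states at which a walk can end are exactly the tree pairs with red degrees $d$ (Lemma~\ref{lem:ends}).
\item Use the sign to direct the resulting paths.
\end{enumerate}

For a state $S$, let $\eta=+1$ if its marker has the reference direction, and let $\eta=-1$ otherwise. Let $M(S)$ be the square matrix of order $2N-1$ whose column for an edge $e$ of $G^+$ is
\[
(a_e;0;0)\ \text{ if $e$ is red},\qquad
(0;a_e;0)\ \text{ if $e$ is blue},\qquad
(0;0;\eta)\ \text{ if $e$ is the marker}.
\]
The last block is a single row. Put $\sgn(S)=\det M(S)$. As before, this is $\pm1$.

\begin{lemma}\label{lem:sign}
Each pivot reverses the sign of a state. So does reversing the direction of the marker.
\end{lemma}

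\begin{proof}
Reversing the marker negates one column.

Suppose that a red pivot takes $S$ to $S'$. Let the markers be $f$ and $f'$, with direction signs $\eta$ and $\eta'$. Traverse the cycle of $R+f$ so that $f$ is followed from tail to head. Both markers point toward the same vertex, so this traversal follows $f'$ from head to tail. Therefore
\begin{equation}\label{eq:cycle}
\eta\,a_f-\eta'a_{f'}\in\operatorname{span}\{a_e: e\in R\setminus\{f'\}\}.
\end{equation}
The edges of $R\setminus\{f'\}$ are red in both states. By adding multiples of their columns, we can replace column $f$ of $M(S')$ by $(\eta\eta'a_{f'};0;0)$ without changing the determinant. The resulting matrix differs from $M(S)$ only in two columns:
\[
\begin{array}{l|cc}
 & \text{column } f & \text{column } f'\\ \hline
M(S) & (0;0;\eta) & (a_{f'};0;0)\\
\text{modified } M(S') & (\eta\eta'a_{f'};0;0) & (0;0;\eta')
\end{array}
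\]
To pass from the first matrix to the second, exchange these two columns and multiply each of them by $\eta\eta'$. Hence $\sgn(S')=-\sgn(S)$.

In a blue pivot, both markers point away from the same vertex. The traversal again follows one marker forward and the other backward, so \eqref{eq:cycle} holds with $B$ in place of $R$. The same calculation applies in the second block of rows.
\end{proof}

When the marker is $e^*$, a state gives a tree pair of $G$. A walk that starts with $e^*$ directed from $u$ to $v$ may return with $e^*$ reversed, and then the tree pair has the wrong degrees: one unit of red degree has moved from $v$ to $u$. In that case we turn the marker around and continue.

Call a state \emph{admissible} if $e^*$ is not blue and
\begin{equation}\label{eq:level}
d_R+\one_{\mathrm{tail}}=d+\one_u+k(\one_u-\one_v)
\end{equation}
for some integer $k\ge0$, its \emph{level}. An \emph{end} is an admissible state of level zero whose marker is $e^*$, directed from $u$ to $v$. Define two maps on admissible states:
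\begin{itemize}
\item $\alpha$ is the red pivot.
\item $\beta$ is the blue pivot if the marker is not $e^*$. If the marker is $e^*$, then $\beta$ reverses its direction, except that $\beta$ is undefined at ends.
\end{itemize}

\begin{lemma}\label{lem:ends}
The map $\alpha$ is a sign-reversing involution on the admissible states. The map $\beta$ is a sign-reversing involution on the admissible states that are not ends. Deleting the marker gives a sign-preserving bijection from the ends to the tree pairs of $G$ with red degrees $d$.
\end{lemma}

\begin{proof}
A red pivot leaves $B$ unchanged, and it preserves \eqref{eq:level} by Lemma~\ref{lem:involution}. It therefore preserves admissibility.

If the marker of an admissible state is not $e^*$, then $e^*$ is red. A blue pivot leaves it red and preserves \eqref{eq:level}. Thus the blue pivot is an involution on these states.

Now consider the states with marker $e^*$. Changing its direction from $v\to u$ to $u\to v$ adds $\one_u-\one_v$ to the left side of \eqref{eq:level}. Reversal therefore pairs the states of level $k$ and direction $v\to u$ with the states of level $k+1$ and direction $u\to v$, for every $k\ge0$. Only the ends are left unpaired. All these moves reverse the sign, by Lemma~\ref{lem:sign}.

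At an end, \eqref{eq:level} says that $d_R=d$. The last column of its matrix is $(0;0;1)$, and deleting the last row and column leaves $M(R,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
We may assume that $G$ has $2N-2$ edges, since otherwise it has no tree pair. There are finitely many admissible states. The involution $\alpha$ shows that their signs sum to zero. The involution $\beta$ shows that the same holds after the ends are removed. Hence the signs of the ends sum to zero, which is the first assertion.

For the second, let $S_0$ be the end corresponding to the given tree pair. Multiplying all signs by $\sgn(S_0)$, we may assume that $S_0$ is positive. Draw an arc $S\to\alpha(S)$ from every positive admissible state. Draw an arc $S\to\beta(S)$ from every negative admissible state that is not an end.

By Lemma~\ref{lem:ends}, an admissible state that is not an end has one predecessor and one successor. A positive end has only a successor, and a negative end has only a predecessor. Thus $S_0$ is a source, and every sink or other source gives a second tree pair with the same degrees.

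A state is encoded by $O(N)$ bits. Admissibility, signs and both maps are computable in polynomial time. We can therefore construct successor and predecessor circuits, letting every string that does not encode an admissible state be its own successor and predecessor. This is a reduction to \textsc{End-of-Line}.
\end{proof}

The first assertion also has a short algebraic proof, which gives an independent check on the signs. Take an indeterminate $X_w$ for each vertex. Form the square matrix whose column for the edge $e=xy$ is $(X_xX_y\,a_e;\ a_e)$. By linearity in each column, its determinant is
\[
\sum_{(R,B)}\sgn(R,B)\prod_{w\in V}X_w^{d_R(w)},
\]
summed over all tree pairs. Multiply the upper row of each $w\neq\rho$ by $X_w^{-1}-X_\rho^{-1}$ and its lower row by $X_w-X_\rho$, and add all the rows. The entry for an edge directed from $x$ to $y$ becomes
\[
X_xX_y(X_y^{-1}-X_x^{-1})+(X_y-X_x)=0.
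\]
So the determinant vanishes, and with it each of its coefficients.

\section{Finding a second Hamiltonian decomposition is in PPAD}\label{sec:ham}

A Hamiltonian decomposition splits the four edges at each vertex into two pairs, one for each cycle. There are three possible splits at a vertex.

\begin{theorem}\label{thm:ham}
Let $G$ be a 4-regular graph on at least three vertices. Let $\mathcal F$ be either of the following families:
\begin{enumerate}
\item[(a)] the Hamiltonian decompositions in which two specified edges $e,f$ lie on different cycles;
\item[(b)] the Hamiltonian decompositions with a specified split at a specified vertex $s$.
\end{enumerate}
There is a sign, computable in polynomial time, that is positive on exactly half of $\mathcal F$. Given one member of $\mathcal F$, finding another is in PPAD.
\end{theorem}

\begin{proof}
In each case we identify $\mathcal F$ with the set of tree pairs having given degrees in a graph on at least two vertices. Theorem~\ref{thm:member} then applies.

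For (a), call the cycle through $e$ red and the cycle through $f$ blue. Let $d(w)=1$ for the two ends of $e$, and let $d(w)=2$ for the other vertices. Deleting $e$ and $f$ from a member of $\mathcal F$ gives a tree pair of $G-e-f$ with red degrees $d$. Conversely, take such a tree pair $(R,B)$. Then $R+e$ is connected, spanning and 2-regular, so it is a Hamiltonian cycle. Its complement $B+f$ is also connected and spanning, and it is 2-regular because $G$ is 4-regular. These two constructions are inverse to each other.

For (b), call one of the specified pairs red and the other blue, and extend these colors to the two cycles. For $w\ne s$, let $d(w)$ be $2$ minus the number of edges of the red pair that are incident to $w$. Deleting $s$ gives a tree pair of $G-s$ with red degrees $d$. Conversely, restoring $s$ to any such tree pair gives two connected, spanning, 2-regular subgraphs, as before.
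\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $e$ and $f$ on different cycles of the given decomposition, and apply Theorem~\ref{thm:ham}(a). If the problem were PPA-hard, then every problem in PPA would reduce through it to \textsc{End-of-Line}, giving $\mathrm{PPA}=\mathrm{PPAD}$.
\end{proof}

\section{Finding a second tree pair is PPAD-hard}\label{sec:hard}

\begin{theorem}\label{thm:hard}
\STP{} is PPAD-hard for simple graphs of maximum degree at most nine.
\end{theorem}

We reduce from the following problem.

\begin{definition}
An instance of \textsc{Pure-Circuit} consists of nodes and gates, with every node an output of exactly one gate. Cycles are allowed. The task is to find values $x[w]\in\{0,1,\bot\}$ for the nodes that satisfy every gate.
\begin{itemize}
\item A \textsc{Nor} gate has inputs $u,v$ and output $w$. If $x[u]=x[v]=0$, then $x[w]=1$. If $x[u]=1$ or $x[v]=1$, then $x[w]=0$.
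\item A \textsc{Purify} gate has input $u$ and outputs $v,w$. At least one of $x[v],x[w]$ is in $\{0,1\}$. If $x[u]\in\{0,1\}$, then $x[v]=x[w]=x[u]$.
\end{itemize}
\end{definition}

\textsc{Pure-Circuit} is PPAD-complete~\cite{DFHM24}. The reduction passes through networks of two gadgets, wires and sensors, in two steps.
\begin{enumerate}
\item Build a network in which every nonzero flow solves the \textsc{Pure-Circuit} instance (Lemma~\ref{lem:network}).
\item Build a tree pair such that every second tree pair gives a nonzero flow (Lemma~\ref{lem:trees}).
\end{enumerate}

\subsection{Wires and sensors simulate circuits}

A gadget has inputs and outputs, each of which is \emph{active} or \emph{inactive}. A \emph{wire} has one input and one output, and they are either both active or both inactive. A \emph{sensor} has two inputs, \emph{signal} and \emph{probe}, and three outputs, \emph{pass}, \emph{hit} and \emph{miss}. It has the following five modes. The last column will be used in Section~\ref{sec:trees}.

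\begin{center}
\begin{tabular}{ll|c}
Active inputs & Active outputs & $(k_1,k_2)$\\ \hline
none & none & $(1,2)$\\
signal & pass & $(3,2)$\\
probe & miss & $(1,3)$\\
signal, probe & pass, hit & $(3,1)$\\
signal, probe & miss, hit & $(2,3)$
\end{tabular}
\end{center}

\noindent We need four properties, all read off from the table.
\begin{enumerate}
\item[(S1)] If the probe is inactive, then hit and miss are inactive.
\item[(S2)] If the signal is inactive, then pass is inactive.
\item[(S3)] If the signal is inactive, then hit is inactive.
\item[(S4)] If pass is active, then miss is inactive.
\end{enumerate}

A \emph{network} is a collection of gadgets and \emph{terminals}. Every gadget input and output is attached to a terminal, and every terminal has exactly one input attached to it. An output \emph{feeds} the terminal to which it is attached. A terminal is \emph{active} if its input is active.

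A \emph{flow} chooses a mode for every gadget so that each active terminal is fed by exactly one active output, and each inactive terminal is fed by none. In the \emph{zero flow}, everything is inactive.

\begin{lemma}\label{lem:network}
From a \textsc{Pure-Circuit} instance, we can construct in polynomial time a network in which every nonzero flow yields a solution in polynomial time. Each terminal is fed by at most three outputs, of which at most two are hits.
\end{lemma}

\begin{proof}
Number the gates $g_1,\dots,g_m$, with indices taken modulo $m$. For each gate $g_i$, create terminals $t_i$ and $r_{i,0}$. Also create one sensor for each input node of $g_i$; we say that this sensor \emph{reads} that node. Attach the probes, hits and misses as follows.
\begin{itemize}
\item If $g_i$ is a \textsc{Purify} gate, its sensor has its probe at $t_i$. Its hit feeds $r_{i,0}$ and its miss feeds $t_{i+1}$.
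\item If $g_i$ is a \textsc{Nor} gate, create one more terminal $t_i'$. The first sensor has its probe at $t_i$, and its miss feeds $t_i'$. The second sensor has its probe at $t_i'$, and its miss feeds $r_{i,0}$. Both hits feed $t_{i+1}$.
\end{itemize}

Next, list the sensors that read output nodes of $g_i$ as $S_1,\dots,S_\ell$, where $\ell\geq 0$. For a \textsc{Purify} gate, list the readers of the first output before those of the second. Create terminals $r_{i,1},\dots,r_{i,\ell}$. Attach the signal of $S_j$ to $r_{i,j-1}$, and let its pass feed $r_{i,j}$. Finally, add a wire from $r_{i,\ell}$ to $t_{i+1}$. We call $r_{i,0},\dots,r_{i,\ell}$ the \emph{rail} of $g_i$. Every terminal now has exactly one input, and the bound on the outputs holds.

Consider any flow. By (S2), the active terminals of each rail form an initial segment of it. Suppose that some $t_i$ is inactive. By (S1), so are $t_i'$, if it exists, and $r_{i,0}$. The whole rail is then inactive, and so is every output that feeds $t_{i+1}$. Continuing around the cycle shows that the flow is zero. Hence, in a nonzero flow, \emph{every $t_i$ is active}.

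We now assign to each node a segment of a rail. The output of a \textsc{Nor} gate gets the whole rail of that gate. For a \textsc{Purify} gate whose first output has $j$ readers, the first output gets $r_{i,0},\dots,r_{i,j}$ and the second gets $r_{i,j},\dots,r_{i,\ell}$. Every segment is nonempty, and it contains the signal and pass terminals of every reader of its node.

Given a nonzero flow, set $x[w]=1$ if the whole segment of $w$ is active, set $x[w]=0$ if the whole segment is inactive, and set $x[w]=\bot$ otherwise. By (S3), a sensor that reads a node of value $0$ has an inactive hit. By (S4), a sensor that reads a node of value $1$ has an inactive miss. It remains to check the gates.

Let $g_i$ be a \textsc{Nor} gate with inputs $u,v$ and output $w$.
\begin{itemize}
\item If $x[u]=x[v]=0$, then both hits are inactive. Since $t_{i+1}$ is active, the wire is active. So the whole rail is active, and $x[w]=1$.
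\item If $x[v]=1$, then the second miss is inactive. If $x[u]=1$, then the first miss is inactive, and by (S1) so is the second. In both cases $r_{i,0}$ is inactive, and $x[w]=0$.
\end{itemize}

Let $g_i$ be a \textsc{Purify} gate with input $u$ and outputs $v,w$.
\begin{itemize}
\item If the terminal shared by the two segments is active, then $x[v]=1$. If it is inactive, then $x[w]=0$. So at least one output is in $\{0,1\}$.
\item If $x[u]=0$, then the hit is inactive. So is the whole rail, and $x[v]=x[w]=0$.
\item If $x[u]=1$, then the miss is inactive. Since $t_{i+1}$ is active, so are the wire and the whole rail, and $x[v]=x[w]=1$. \qedhere
\end{itemize}
\end{proof}

\subsection{Tree pairs simulate wires and sensors}\label{sec:trees}

\begin{lemma}\label{lem:trees}
From a network given by Lemma~\ref{lem:network}, we can construct in polynomial time a simple graph of maximum degree at most nine and a tree pair $(R_0,B_0)$. Every other tree pair with the same degrees yields a nonzero flow in polynomial time.
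\end{lemma}

\begin{proof}
The graph has three kinds of vertices: terminals, \emph{selectors} and \emph{hubs}. Terminals will be leaves of the red tree, and selectors will be leaves of the blue tree.

\medskip\noindent\emph{The graph.}
Each terminal of the network becomes a vertex. Join all the terminals in a path, called the \emph{backbone}.

A wire becomes a single selector, joined by \emph{port edges} to its input terminal and its output terminal.

A sensor becomes two hubs $q_1,q_2$ and six selectors $p_{j,k}$, for $j\in\{1,2\}$ and $k\in\{1,2,3\}$. Add the six \emph{spokes} $q_jp_{j,k}$ and the three \emph{links} $p_{1,k}p_{2,k}$. Join each selector by a port edge to the terminal of the input or output shown here:
\[
\begin{array}{c|ccc}
 & k=1 & k=2 & k=3\\ \hline
j=1 & \text{signal} & \text{hit} & \text{pass}\\
j=2 & \text{hit} & \text{probe} & \text{miss}
\end{array}
\]
Thus the hit has two port edges. Add two \emph{anchor} edges, one from $q_1$ to the signal terminal and one from $q_2$ to the probe terminal.

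Finally, put the gadgets in a linear order. Join each gadget to the next by one additional link between two of their selectors. Within a sensor, use different selectors for these additional links.

The graph is simple. Selectors and hubs have degree at most four. A terminal has at most two backbone edges, one anchor, one input port edge and five output port edges, so its degree is at most nine.

\medskip\noindent\emph{The given tree pair.}
Color red all links, all input port edges, and all spokes except $q_1p_{1,1}$ and $q_2p_{2,2}$ in each sensor. Color all other edges blue.

Inside a sensor, the red spokes at $q_1$ join the links with $k=2$ and $k=3$, and those at $q_2$ join the links with $k=1$ and $k=3$. The red edges therefore form a tree on its eight vertices. The additional links join the gadgets into one red tree, and each terminal is attached to this tree as a leaf by its input port edge.

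The blue edges consist of the backbone, one anchor for each hub, and exactly one edge from each selector to a terminal or a hub. They too form a spanning tree. So we have a tree pair $(R_0,B_0)$. In it, terminals have red degree one, selectors have blue degree one, and hubs have red degree two.

\medskip\noindent\emph{Any tree pair with these degrees.}
Let $(R,B)$ have the same degrees. A tree on more than two vertices has no edge between two leaves. Hence the backbone is blue and every link is red.

Every anchor is blue. Indeed, the other neighbors of its hub are selectors, which are blue leaves. If the anchor were red, the blue component of the hub would contain no terminal.

It follows that the selector of a wire has one red and one blue port edge. It also follows that at each selector of a sensor, the spoke and the port edge have opposite colors. Each hub $q_j$ has two red spokes and one blue spoke. Let the blue one be $q_jp_{j,k_j}$. The red port edges of the sensor are then exactly those at $p_{1,k_1}$ and $p_{2,k_2}$.

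We have $k_1\ne k_2$, since otherwise the four red spokes and two of the links would form a red cycle of length six. We also have $(k_1,k_2)\ne(2,1)$, since that would give the hit terminal two red edges. Five values of $(k_1,k_2)$ remain.

Declare an input active if its port edge is blue, and declare an output active if it has a red port edge. The five remaining values then give exactly the five modes in the sensor table. The input and output of a wire are both active or both inactive. Each terminal has exactly one red edge, and this is a port edge. If it is the input port edge, then the terminal is inactive and no active output feeds it. Otherwise the terminal is active and exactly one active output feeds it. We have obtained a flow.

The modes determine the colors of all port edges and spokes, and the colors of all other edges are forced. The zero flow gives $(R_0,B_0)$. Every other tree pair with the same degrees therefore gives a nonzero flow.
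\end{proof}

Lemmas~\ref{lem:network} and~\ref{lem:trees} prove Theorem~\ref{thm:hard}. Together with Theorem~\ref{thm:member}, this proves Theorem~\ref{thm:complete}.

\section{Applications}\label{sec:apps}

\subsection{Counting Hamiltonian decompositions}

Knowing that a \#P function is always even does not in general supply a \#P description of half of it; see Ikenmeyer and Pak~\cite{IP22}. Here the sign supplies one.

\begin{corollary}
For 4-regular graphs on at least three vertices, half the number of Hamiltonian decompositions is a \#P function.
\end{corollary}

\begin{proof}
Fix a vertex $s$. The three splits at $s$ partition the decompositions into three families of type (b) in Theorem~\ref{thm:ham}. Count the decompositions that are positive in their own family. This condition can be checked in polynomial time.
\end{proof}

\subsection{1-factorizations}

A \emph{1-factorization} of a regular graph is an unordered partition of its edges into perfect matchings. Thomason~\cite{Tho78} used Hamiltonian decompositions to characterize the uniquely $k$-edge-colorable graphs for $k\geq4$. For regular graphs, we obtain a directed version of this argument.

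\begin{corollary}
Given a 1-factorization of a $k$-regular graph with $k\ge4$ and at least four vertices, finding a different 1-factorization is in PPAD.
\end{corollary}

\begin{proof}
Take four of the matchings, $M_1,\dots,M_4$, and keep the others fixed. If $M_1\cup M_2$ has more than one cycle, then exchanging the two matchings on one cycle gives a solution. The same holds for $M_3\cup M_4$.

Otherwise these two unions form a Hamiltonian decomposition of a 4-regular subgraph. Use Theorem~\ref{thm:ham}(b) to find a second decomposition with the same split at some vertex $s$. The number of vertices is even, so each new cycle splits into two perfect matchings.

Let $C$ be the new cycle that contains the edges of $M_1$ and $M_2$ at $s$. If the new 1-factorization were the old one, then the two matchings in $C$ would be $M_1$ and $M_2$. The decomposition would then be unchanged, a contradiction.
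\end{proof}

\subsection{Connected factors}

Berman's theorem~\cite{Ber86} concerns arbitrary connected spanning subgraphs. The corresponding search problem has the same complexity as its special case for trees.

\begin{corollary}
Suppose that the edges of a graph on at least two vertices are colored red and blue, so that each color forms a connected spanning subgraph. Finding another such coloring with the same red degrees is PPAD-complete.
\end{corollary}

\begin{proof}
For membership, choose a spanning tree in each color. Apply Theorem~\ref{thm:member} to the union of these two trees, and keep the colors of all other edges. For hardness, observe that in a graph with $N$ vertices and $2N-2$ edges, both subgraphs must be trees. Theorem~\ref{thm:hard} therefore applies.
\end{proof}

\section{Open Problems / Conclusion}

Thomason's two parity theorems lead to different search problems unless $\mathrm{PPA}=\mathrm{PPAD}$: \textsc{Smith} is PPA-complete, while \SHD{} lies in PPAD. For two trees with arbitrary degrees, PPAD is the exact answer. Several questions remain.

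\begin{itemize}
\item Is \SHD{} PPAD-hard? Our reduction forces the color of an edge by joining two leaves of the same tree, and a path has only two leaves.
\item Is \STP{} still PPAD-hard when one of the two trees is a path?
\item Can the degree bound of nine be lowered to four?
\item How hard is it to compute the particular decomposition reached by following the pivots of Section~\ref{sec:member}?
\end{itemize}

\end{document}
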